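# Coexistence of stripe and superfluid order at all tilting angles in a dipolar Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse Cooper pairing in the stripe phase of a two-dimensional gas of aligned dipolar fermions. A supersolid has so far been predicted only when the dipoles are tilted by more than about $0.23\pi$ from the normal. We show that this threshold disappears when the interaction induced by the striped medium is included. The stripes open the Fermi surface and give it inflection points, which produce a square-root singularity in the pairing interaction that the dipolar repulsion cannot compensate. To second order in the interaction between Hartree–Fock quasiparticles, we prove that a generic stripe state of any amplitude has infinitely many attractive pairing channels at every tilting angle from $0$ to $\pi/4$. A Fermi-liquid argument extends the result to higher orders. At zero temperature the supersolid therefore extends over the whole stripe region, including the part where the interaction is purely repulsive, although its critical temperature there may be very low.

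---

Supersolids have now been realised with dipolar bosons [1,2], but their fermionic counterpart remains a prediction. Wu, Block and Bruun found that a two-dimensional (2D) gas of tilted dipolar fermions supports stripes and $p$-wave pairing at the same time [3]. In their theory the pairs are bound by the attractive part of the dipolar interaction, so most of the range of tilting angles is left to a normal stripe phase. In this paper, we show that this normal phase is itself unstable towards pairing, through an attraction generated by the stripes.

We consider identical fermions of mass $m$ and density $n_0$ in the $xy$ plane at zero temperature, with $\hbar=1$. The dipoles lie in the $xz$ plane at an angle $\Theta$ from the $z$ axis. Their interaction is $V_d(\boldsymbol\rho)=D^2(1-3\sin^2\Theta\cos^2\theta)/\rho^3$, where $\theta$ is the polar angle of $\boldsymbol\rho$. Apart from a constant that cancels for identical fermions, its Fourier transform is

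$$
V(\mathbf q)=-2\pi D^2q\,(\cos^2\Theta-\sin^2\Theta\cos^2\varphi),\tag{1}
$$

where $\varphi$ is the polar angle of $\mathbf q$. The coupling strength is $g=4mD^2k_F/3\pi$, with $k_F=\sqrt{4\pi n_0}$.

Hartree–Fock (HF) theory predicts stripes with wave vector $q_c\hat{\mathbf y}$ for $g>g_c(\Theta)$ [4]. In BCS theory they become superfluid for $\Theta>\Theta_s\simeq\arcsin(2/3)\simeq0.23\pi$ [3,5], essentially the same threshold as in the uniform gas [6]. A functional renormalisation group study at a temperature of $0.01$ Fermi energies found pairing only above $0.26\pi$ and no supersolid, but it did not enter the ordered phase [7]. No refinement of mean-field theory can lower the threshold below $\arcsin(1/\sqrt3)\simeq0.196\pi$. Below this angle $V_d\ge0$, so the pairing energy $\int V_d|\psi_{\rm pair}|^2$ is non-negative for every pair wave function [8].

Repulsive fermions can nevertheless pair, because the induced interaction is singular at $2k_F$, as Kohn and Luttinger showed [9]. For dipoles in 2D this argument meets an obstacle. On a circular Fermi surface the induced singularity is only a cusp in the scattering angle, which suffices against short-range repulsion [10]. The bare interaction (1) has a cusp of the same kind, and it has been suggested that such a cusp can protect a 2D Fermi liquid from pairing [11]. In lattice models, pairing from repulsion is known for open Fermi surfaces [12]. Closest to our work, González, Guinea and Vozmediano argued from scaling that inflection points favour it in the Hubbard model [13]. Here we prove that the inflection points created by the stripes overcome the dipolar cusp, whatever its strength.

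We start from the HF stripe state, with Bloch functions obeying $\psi_{-\mathbf k}=\psi_{\mathbf k}^*$ and energies $\xi_{\mathbf k}$ measured from the chemical potential. As found in Refs. [3,4], the spectrum is gapped at the zone boundary and only the lowest band is occupied. The Fermi sea is then a strip $|k_x|<f(k_y)$, where $f$ is positive, even and has period $q_c$. We label its right edge by $\mathbf k_s=(f(s),s)$ and write $v(s)=\partial\xi/\partial k_x>0$ there. We need only three properties of this state.

1. **Regularity.** The function $f$ is smooth, the HF Hamiltonian is twice continuously differentiable in $\mathbf k$, and the Bloch amplitudes decay rapidly with the reciprocal lattice vector $\mathbf G$. The higher bands lie a finite distance above the chemical potential.
2. **A simple inflection point.** The slope $f'$ reaches its maximum at one point $u_*$ per period, and $f'''(u_*)\ne0$.
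3. **No perfect nesting.** No arc of the Fermi surface is exactly point symmetric about $\mathbf k_{u_*}$. Such an arc would make the static polarisation diverge.

The last two properties are generic. We verify them for the limiting shapes of weak and deep stripes in the Supplemental Material (SM).

Let $W(1,2;3,4)=\langle12|V|34\rangle-\langle12|V|43\rangle$ be the interaction between quasiparticles. To second order in $W$, the pairing kernel on the Fermi surface is

$$
K(s,t)=W(\mathbf k_s,-\mathbf k_s;\mathbf k_t,-\mathbf k_t)-\Pi(\mathbf k_s,\mathbf k_t)+\Pi(\mathbf k_s,-\mathbf k_t),\tag{2}
$$

where

$$
\Pi(\mathbf k,\mathbf k')=\sum_{\rm bands}\int\!\frac{d^2p}{(2\pi)^2}\,
\frac{n_{\mathbf p}-n_{\mathbf p'}}{\xi_{\mathbf p'}-\xi_{\mathbf p}}\,
W(\mathbf k,\mathbf p;\mathbf k',\mathbf p')\,W(-\mathbf k,\mathbf p';-\mathbf k',\mathbf p).\tag{3}
$$

Here $\mathbf p'=\mathbf p+\mathbf k-\mathbf k'$ and $n_{\mathbf p}$ is the occupation number. Reference [3] keeps the first term of (2). The other two contain all the second-order screening, vertex and exchange diagrams. Since the gap is odd in $\mathbf k$, the linearised gap equation involves only the right edge:

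$$
\Delta(s)=-\ln\frac{\Lambda}{T_c}\int_{-q_c/2}^{q_c/2}\frac{dt}{4\pi^2v(t)}\,K(s,t)\,\Delta(t).\tag{4}
$$

Pair states beyond the energy cut-off $\Lambda$ add a negative semidefinite term to $K$ at this order, so omitting them can only weaken the pairing. Equation (4) has a solution, with $T_c=\Lambda e^{-1/|\lambda|}$, whenever its integral operator has an eigenvalue $\lambda<0$. This happens as soon as $\langle\chi|K|\chi\rangle<0$ for one function $\chi$. We shall prove the following statement.

*For every stripe state with properties 1–3 and every $0\le\Theta\le\pi/4$, the kernel (2) has infinitely many negative eigenvalues.*

We first locate the singularities of $K$. The last term of (2) carries the momentum $\mathbf k_s+\mathbf k_t$. It has a Kohn anomaly when

$$
\mathbf k_s+\mathbf k_t=2\mathbf k_u,\qquad u=(s+t)/2,\tag{5}
$$

that is, when the midpoint of a chord of the Fermi surface lies on the Fermi surface. Near a non-degenerate solution of (5), we find (SM, Sec. 1)

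$$
K(s,t)=-B(s,t)\sqrt{\eta_+}+R(s,t),\qquad
\eta=\frac{2f(u)-f(s)-f(t)}{f''(u)},\tag{6}
$$

where $\eta_+=\max(\eta,0)$. The remainder $R$ is log-Lipschitz, meaning that it changes by $O(h|\ln h|)$ when its arguments move by $h$. The coefficient $B$ is Lipschitz, and on the curve (5) it equals

$$
B=\frac{|M|^2}{2\pi v(u)},\qquad M=W(\mathbf k_s,-\mathbf k_u;-\mathbf k_t,\mathbf k_u).\tag{7}
$$

The bare interaction, including its cusp, belongs to $R$.

A strictly convex Fermi surface admits only the trivial solution $s=t$ of (5). Near it $\eta\simeq-(s-t)^2/4\le0$, so the square root is absent. The Fermi surface of the stripe phase is periodic and cannot be convex. In Sec. 2 of the SM we show that (5) has a solution $s_0\ne t_0$ near the inflection point, with midpoint $u_0$, such that:

- Equation (6) holds near each of $(s_0,t_0)$, $(s_0,s_0)$ and $(t_0,t_0)$.
- The slope differences $\alpha=f'(u_0)-f'(s_0)$ and $\beta=f'(u_0)-f'(t_0)$ are positive.
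- The amplitude $M$ is non-zero.

The last point follows from the dipolar cusp itself, which prevents $M$ from vanishing along the curve (5).

With these facts, we take the trial gap

$$
\chi_h(s)=\delta\!\left(s-s_0-\tfrac h\alpha\right)-\delta\!\left(s-s_0+\tfrac h\alpha\right)
+\delta\!\left(s-t_0-\tfrac h\beta\right)-\delta\!\left(s-t_0+\tfrac h\beta\right).\tag{8}
$$

The weights near $s_0$ sum to zero, as do those near $t_0$. Hence $R$ contributes only $O(h|\ln h|)$ to $\langle\chi_h|K|\chi_h\rangle$. The square root appears only in the terms that connect the two regions, where

$$
\eta=\frac{\alpha(s-s_0)+\beta(t-t_0)}{f''(u_0)}+O(h^2).
$$

For the two products of weights with opposite signs, $\eta=O(h^2)$. For the two with equal signs, $\eta\simeq\pm2h/f''(u_0)$, and exactly one of these is positive. Adding the Hermitian conjugate terms gives

$$
\langle\chi_h|K|\chi_h\rangle=-\frac{|M|^2}{\pi v(u_0)}\sqrt{\frac{2h}{|f''(u_0)|}}+O(h|\ln h|).\tag{9}
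$$

This is negative for small $h$. Since $K$ is continuous near these points, it stays negative when the delta functions are slightly broadened. Thus (4) has a solution.

To count the attractive channels, restrict $K$ to small intervals around $s_0$ and $t_0$. By (6) the restricted kernel is Hölder continuous with exponent $1/2$. The eigenvalue equation gives the same continuity for each eigenfunction $\phi_j$ with eigenvalue $\kappa_j\neq0$, so $\langle\phi_j|\chi_h\rangle=O(\sqrt h)$. If only finitely many $\kappa_j$ were negative, we would have

$$
\langle\chi_h|K|\chi_h\rangle\ge-\sum_{\kappa_j<0}|\kappa_j|\,|\langle\phi_j|\chi_h\rangle|^2\ge-\text{const}\times h,
$$

which contradicts (9). By the variational principle, the full kernel then also has infinitely many negative eigenvalues. This completes the proof.

As an explicit example, consider weak stripes at $\Theta=0$, where the repulsion is isotropic and $q_c=2k_F$. Mirror symmetry supplies an umklapp solution of (5), since $2\mathbf k_{q_c/4}$ and $2\mathbf k_{-q_c/4}$ differ by $q_c\hat{\mathbf y}$. Let $U_{-1}$ be the admixture of the plane wave $\mathbf k-q_c\hat{\mathbf y}$ in the Bloch state at $\mathbf k=\mathbf k_{q_c/4}$. To leading order $M=-6\pi^2gU_{-1}/m$ (SM, Sec. 3). The trial gap $\chi=\delta(s-q_c/4-h)-\delta(s-q_c/4+h)$ then gives

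$$
\langle\chi|K|\chi\rangle\simeq-\frac{18\pi^3g^2U_{-1}^2}{m^2v_F}\sqrt{2k_Fh}+O(h|\ln h|),\tag{10}
$$

where $v_F$ is the HF Fermi velocity. This attraction is proportional to the square of the stripe amplitude and vanishes in the uniform gas.

Spontaneous stripes require $g\sim1$, so higher orders change the size of $K$. Our proof, however, compares the exponents of singularities. Adding any kernel with a Hölder exponent above $1/2$ leaves the conclusion intact, however large that kernel is. In Sec. 4 of the SM we argue that the stripe phonon gives such a term, and that the other higher orders replace $M$ and $v$ in (7) by their renormalised values. Like the argument of Ref. [9], this extension relies on Fermi liquid theory and is not a mathematical proof.

Weak pairing leaves the stripes in place. For a stable stripe state, changing the density modulation $n_1$ costs an energy $\gamma\,\delta n_1^2/2$ with $\gamma>0$, while pairing gains $E_c\propto e^{-2/|\lambda|}$. The minimum moves by $\delta n_1\simeq\gamma^{-1}\partial E_c/\partial n_1$, which is exponentially small. Away from the immediate vicinity of $g_c$, the two orders therefore coexist.

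We can now revise the phase diagram. Our range $0\le\Theta\le\pi/4$ overlaps the range $\Theta\gtrsim0.23\pi$ of Ref. [3]. Together they cover every tilting angle up to the collapse of the gas, so the boundary between the normal stripe phase and the supersolid is absent at zero temperature. The line $\Theta\simeq\arcsin(2/3)$ marks instead where the direct $p$-wave attraction sets in. We do not determine where the stripes themselves are stable. Estimates of $g_c$ vary widely, and a Monte Carlo study found no stripes at $\Theta=0$ [14]. For $\Theta<\pi/4$, our proof applies equally to stripes modulated along $x$, the orientation proposed at small tilt in Ref. [7].

Finally, we discuss the prospects for observation. The proof also holds for stripes imposed by a one-dimensional optical lattice, where one can take $g\ll1$. The singular term in (9) is then of order $g^2\sqrt h$, and the remainder is $O(gh+g^2h|\ln h|)$. Choosing $h$ as a small multiple of $g^2k_F$, and broadening each peak of (8) over a small fraction of $h$, gives $|\lambda|\ge\text{const}\times g^5$. This is only a lower bound, and it does not identify the dominant pairing symmetry. For spontaneous stripes we have no reliable value of $T_c$, which may lie far below accessible temperatures. Large tilting angles remain the most promising place to look for pair correlations in time-of-flight images.

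In conclusion, we have shown that the stripe phase of a 2D dipolar Fermi gas does not need a bare attraction to become a supersolid. The stripes make the Fermi surface non-convex, which exposes the Cooper pairs to a Kohn anomaly more singular than the dipolar interaction. A natural next step is to solve (4) with a renormalised kernel, particularly near $g_c$, where fluctuations of the stripe order may enhance $M$.

## Supplemental Material

### 1: The square-root singularity of the pairing kernel

Here we derive (6) and (7). We take $s$ and $t$ close enough, modulo $q_c$, that $|f(s)-f(t)|<2\min f$.

The potential (1) has a bounded gradient. By property 1, $W$ is therefore Lipschitz in its momenta, and so is the first term of (2).

In (3), we split the unoccupied intermediate states with a smooth energy cut-off placed between the chemical potential and the second band. In the high-energy part the denominators are bounded away from zero, and the sum over states is a smooth function of the HF Hamiltonian. With the occupied momentum as integration variable the domain is fixed, so this part is Lipschitz. The remaining part involves only the lowest band. We absorb the cut-off, which equals one at the Fermi surface, into the weight $w$ below.

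In $\Pi(\mathbf k_s,-\mathbf k_t)$ we put $\mathbf p=-\mathbf a$ and $\mathbf p'=\mathbf b$, where $\mathbf a=(a_x,u+z)$ and $\mathbf b=\mathbf k_s+\mathbf k_t-\mathbf a$. Time reversal symmetry gives

$$
\Pi(\mathbf k_s,-\mathbf k_t)=\int_{\xi_{\mathbf a}\xi_{\mathbf b}<0}\frac{dz\,da_x}{(2\pi)^2}\,
\frac{w}{|\xi_{\mathbf a}|+|\xi_{\mathbf b}|}+\text{Lipschitz},
$$

$$
w=W(\mathbf k_s,-\mathbf a;-\mathbf k_t,\mathbf b)\,W(\mathbf k_s,-\mathbf b;-\mathbf k_t,\mathbf a)^*.\tag{S1}
$$

The weight $w$ is Lipschitz and equals $|M|^2$ at $\mathbf a=\mathbf b=\mathbf k_u$.

*Integration over $a_x$.* Each of $\xi_{\mathbf a}$ and $\xi_{\mathbf b}$ has two simple zeros in $a_x$. While the zeros stay apart, the integrand is bounded and the limits move smoothly, so the integral is Lipschitz. Two zeros can meet in two ways. In both cases we measure $x$ from the zero of $\xi_{\mathbf a}$, and $v_1,v_2$ denote positive Lipschitz functions.

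If the slopes have the same sign, then $\xi_{\mathbf a}=\pm v_1x$ and $\xi_{\mathbf b}=\pm v_2(x-x_0)$. The integral runs between the zeros. Setting $x=\tau x_0$ turns it into $\int_0^1d\tau\,w/[v_1\tau+v_2(1-\tau)]$ for either sign of $x_0$, which is Lipschitz.

If the slopes have opposite signs, then $\xi_{\mathbf a}=v_1x$ and $\xi_{\mathbf b}=-v_2(x+\sigma)$, with the mismatch

$$
\sigma(z)=f(u+z)+f(u-z)-f(s)-f(t).\tag{S2}
$$

The integral now runs outside the zeros. With $w,v_1,v_2$ frozen at $x=0$, the two sides together give

$$
-\frac{2w}{v_1+v_2}\ln|\sigma|+\text{Lipschitz}.
$$

Let $y$ be the distance to the nearer zero. The difference between the true and frozen integrands is bounded, and its derivatives with respect to $s,t,z$ at fixed $y$ are $O(1/y)$. A parameter shift $h$ thus changes its integral by at most a constant times $\int dy\,\min(1,h/y)=O(h|\ln h|)$.

For the other term, $\Pi(\mathbf k_s,\mathbf k_t)$, zeros with opposite slopes can meet only if $|f(s)-f(t)|$ is a sum of two values of $f$. We have excluded this, so that term is Lipschitz. Altogether,

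$$
K(s,t)=-\int_{-q_c/2}^{q_c/2}dz\,A(z;s,t)\ln|\sigma(z)|+\text{log-Lipschitz},\tag{S3}
$$

where $A$ is Lipschitz and equals $w/[2\pi^2(v_1+v_2)]$ wherever $\sigma=0$.

*Integration over $z$.* Define

$$
F(u,z)=f(u+z)+f(u-z)-2f(u).
$$

We call $u$ *regular* if $f''(u)\ne0$ and all zeros of $F(u,\cdot)$ other than $z=0$ (mod $q_c$) are simple. A solution of (5) is non-degenerate if its midpoint is regular. At any solution, $\sigma(z)=F(u,z)$.

Near a simple zero we use $\sigma$ as the integration variable. All dependence on $s$ and $t$ then lies in a Lipschitz weight multiplying the integrable function $\ln|\sigma|$, so the contribution is Lipschitz.

Near $z=0$ we define a smooth variable $\zeta=z+O(z^3)$ by $F(u,z)=f''(u)\zeta^2$. Then $\sigma=f''(u)(\zeta^2+\eta)$. We split the weight into its value $A(0)$ and a remainder $A_1(\zeta)=O(|\zeta|)$. With $y=\zeta^2$, the remainder contributes

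$$
\int_0^{\zeta_0^2}dy\,\frac{A_1(\sqrt y)+A_1(-\sqrt y)}{2\sqrt y}\,\ln|y+\eta|.
$$

The prefactor of the logarithm is bounded, so this is log-Lipschitz in $\eta$. Its dependence on $s$ and $t$ through $A_1$ is Lipschitz. For the constant part,

$$
\int_{-\zeta_0}^{\zeta_0}d\zeta\,\ln|\zeta^2+\eta|=2\pi\sqrt{\eta_+}+\text{analytic in }\eta.
$$

Hence $B=2\pi A(0)$. On the curve (5) we have $A(0)=|M|^2/[4\pi^2v(u)]$, which proves (6) and (7).

As a check, take free fermions with $w=1$, $v=k_F/m$ and $f''=-1/k_F$, and replace $f(s)+f(t)$ by $q$. The singular term becomes $-(m/2\pi)\sqrt{(q-2k_F)_+/k_F}$, in agreement with the 2D Lindhard function [15].

### 2: Existence of a singular point with non-zero amplitude

*The curve of solutions.* Write $s=u+d$ and $t=u-d$. For $d\ne0$, condition (5) reads

$$
\frac{F(u,d)}{d^2}=\int_{-1}^1d\tau\,(1-|\tau|)\,f''(u+\tau d)=0.
$$

The integral vanishes at $(u,d)=(u_*,0)$, where its $u$ derivative is $f'''(u_*)\ne0$. The implicit function theorem gives a smooth, even solution $u(d)=u_*+O(d^2)$. By property 3 it is not constant on any interval around zero. The open set on which $u'(d)\ne0$ therefore reaches arbitrarily close to $d=0$ from both sides.

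*The slopes.* By property 2, $f'$ is strictly concave near $u_*$. Condition (5) says that $f'$ has the same mean value between $t$ and $u$ as between $u$ and $s$. It takes this value at an interior point of each interval. By strict concavity, $f'(u)$ lies above this value while $f'(s)$ and $f'(t)$ lie below it. Hence $\alpha,\beta>0$.

*Non-degeneracy.* We show that almost every $u$ near $u_*$ is regular. Suppose $z\ne0$ (mod $q_c$) is a multiple zero of $F(u,\cdot)$. Then $f'(u+z)=f'(u-z)$, and

$$
\partial_uF=2[f'(u+z)-f'(u)].
$$

If this vanished, the slopes at $u$ and $u\pm z$ would all be equal. By property 2, the slope $f'(u)$ occurs at no more than two points per period, both close to $u_*$. Two of the three points would have to coincide modulo $q_c$, which forces $z=q_c/2$. But $u+q_c/2$ is far from $u_*$, a contradiction.

Thus $\partial_uF\ne0$, and the zero set of $F$ is locally a smooth graph $u=\mathcal U(z)$. The multiple zero is a point with $\mathcal U'(z)=0$. Countably many such graphs cover all cases, and by Sard's theorem their critical values have measure zero. Since also $f''(u)\ne0$ for nearby $u\ne u_*$, the claim follows.

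Where $d$ is small and $u'(d)\ne0$, the three functions $u(d)$ and $u(d)\pm d$ all have non-zero derivative. For almost every such $d$, the points $u$, $s$ and $t$ are therefore all regular. Equation (6) then holds near $(s,t)$, $(s,s)$ and $(t,t)$.

*The amplitude.* Along the curve, $M$ is a sum of values of $V$ multiplied by overlaps of Bloch amplitudes. The direct terms have momentum transfers $2\mathbf k_u+\mathbf G$, which stay away from zero. The exchange terms have transfers $\mathbf k_s-\mathbf k_u+\mathbf G$. All terms are therefore differentiable at $d=0$, except the exchange term with $\mathbf G=0$. Its overlaps are $1+O(d)$, and

$$
-V(\mathbf k_s-\mathbf k_u)=c\,|d|+O(d^2),\qquad
c=2\pi D^2\,\frac{\cos^2\Theta+f'(u_*)^2\cos2\Theta}{\sqrt{1+f'(u_*)^2}}.\tag{S4}
$$

Consequently

$$
M(d)=M_0+M_1d+c|d|+o(d).
$$

For $\Theta\le\pi/4$ we have $c>0$, so $c+M_1$ and $c-M_1$ cannot both vanish. Whatever the value of $M_0$, it follows that $M(d)\ne0$ for all sufficiently small $d$ of at least one sign. Choosing among these a $d$ for which $u$, $s$ and $t$ are regular gives the solution used in the main text.

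The tilting angle enters only through $c\ne0$. The result thus also holds for $\Theta>\pi/4$, unless the numerator in (S4) happens to vanish.

### 3: Weak and deep stripes

We first check properties 2 and 3 for the limiting shapes of the Fermi surface.

For weak stripes, with a band gap $2\Phi$, the steepest part lies near the zone boundary. Put $Y=v_F(k_y-q_c/2)/\Phi$ and $E=\sqrt{1+Y^2}$. Mixing the two nearly degenerate plane waves gives $f^2\propto E+\nu$, where $\nu\Phi$ is the chemical potential measured from the middle of the gap and $|\nu|<1$. Then

$$
f'^2\propto\frac{E^2-1}{E^2(E+\nu)},
$$

which is stationary when $E^3-3E=2\nu$. This equation has exactly one root with $E>1$, and the root is simple.

For deep stripes, a tight-binding band gives $f^2\propto1+r\cos\vartheta$, with $\vartheta=2\pi k_y/q_c$ and $0<r<1$. The slope is extremal when $r\cos^2\vartheta+2\cos\vartheta+r=0$. This has exactly one admissible root, which is simple and satisfies $-1<\cos\vartheta<0$.

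Property 2 thus holds in both cases. Both profiles are analytic, so a local point symmetry would be global. It would map the extremum of $f$ at the origin to a second extremum at twice the distance of the inflection point. The first profile has no second extremum, and the second profile would require $\cos\vartheta=0$ at the inflection point. Property 3 therefore holds as well.

We next derive (10). Take $s=q_c/4$, $t=-3q_c/4$ and $u=-q_c/4$, so that $s$ and $t$ label the same state. The states $\mathbf k_s$ and $-\mathbf k_u$ share the transverse wave function

$$
\phi(y)=\sum_lU_l\,e^{i(l+1/4)q_cy},
$$

with real $U_l$, while $-\mathbf k_t$ and $\mathbf k_u$ have $\phi^*$. With $q_n=(n+\tfrac12)q_c$ and $\rho_n=\sum_lU_lU_{n-l}$, we obtain

$$
M=\sum_n\big[V(2f(u),q_n)-V(0,q_n)\big]\rho_n\,\rho_{-1-n}.\tag{S5}
$$

To first order in the stripe amplitude only $n=0$ and $n=-1$ contribute, with $\rho_0=1$ and $\rho_{-1}=2U_{-1}$. At $\Theta=0$ we have $2f(u)=\sqrt3k_F$ and $q_0=k_F$, so the bracket equals $-2\pi D^2k_F$. Hence

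$$
M=-8\pi D^2k_FU_{-1}=-6\pi^2gU_{-1}/m.
$$

On the circle, $f'(\pm q_c/4)=\mp1/\sqrt3$, $f''=-8/(3\sqrt3k_F)$ and $v=\sqrt3v_F/2$. Displacing $s$ and $t$ by $x$ and $x'$ gives $\eta\simeq-3k_F(x+x')/4$. The singular part of the kernel is then

$$
-\frac{|M|^2}{2\pi v_F}\sqrt{k_F\,(-x-x')_+}.
$$

The mismatch (S2) has one further zero, at $z=q_c/2$. It is the trivial solution of (5) and contributes no square root. Concavity of the circular arc excludes any other zero. In $\langle\chi|K|\chi\rangle$, only the term with $x=x'=-h$ is of order $\sqrt h$, and it gives (10).

### 4: Higher orders and the stripe phonon

In this section we assume that the unpaired stripe state is a Fermi liquid, stable against further density ordering. We also use the standard power counting, in which intermediate states with more quasiparticles give weaker singularities.

In the particle–hole channel with momentum $\mathbf q=\mathbf k_s+\mathbf k_t$, the full vertex obeys $\Gamma=I-IP\Gamma$. Here $P$ is the product of two full propagators and $I$ is irreducible in this channel, so the leading Kohn anomaly comes from $P$. At fixed $I$,

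$$
\Gamma(\mathbf q)-\Gamma(\mathbf q_0)=-\Gamma(\mathbf q_0)\,[P(\mathbf q)-P(\mathbf q_0)]\,\Gamma(\mathbf q).\tag{S6}
$$

For $\mathbf q_0=2\mathbf k_u$, the square-root part of the bracket comes from quasiparticles at $\pm\mathbf k_u$ with vanishing energy. It has the form found in Sec. 1, multiplied by their residues. Equation (S6) therefore reproduces the singular term in (6), with the exact Fermi surface, velocity and quasiparticle scattering amplitude. That term could disappear only if the exact amplitude vanished along the whole curve (5), which Sec. 2 rules out at lowest order.

Near $s=t$, higher orders generate a cusp $|s-t|$ [10], possibly with logarithmic factors. Its contribution to (9) is of order $h$ up to logarithms, and is negligible compared with $\sqrt h$. Retardation rounds the singularities when the energy exceeds about $vh$. This sets the cut-off $\Lambda$ in (4) without changing the sign of (9).

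It remains to consider the gapless phonon of the stripes. Its static exchange contributes

$$
-\frac{|\mathcal G(\mathbf q)|^2}{B_\perp q_x^2+B_\parallel q_y^2},\qquad\mathbf q=\mathbf k_s-\mathbf k_t,
$$

where $B_\parallel>0$ and $B_\perp\ge0$ are the elastic constants [5]. A rigid translation of the stripes does not scatter quasiparticles, so the coupling $\mathcal G$ vanishes linearly with $\mathbf q$ [16]. On the Fermi surface $\mathbf q\simeq(s-t)(f',1)$, and the factors $(s-t)^2$ cancel between numerator and denominator. What remains is Lipschitz and belongs to $R$.

At exactly $\Theta=0$, rotational symmetry makes $B_\perp$ vanish, and the Fermi-liquid assumption may fail [17]. For spontaneous stripes we therefore claim the extension to higher orders only for $\Theta>0$. The second-order result includes $\Theta=0$.
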